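\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\lcm}{\mathrm{lcm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Limit Cycles of Conjunctive Boolean Networks]{A Sharp Upper Bound for the Number of Limit Cycles of Conjunctive and Disjunctive Boolean Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jarrah, Laubenbacher and Veliz-Cuba bounded the cycle structure of a conjunctive Boolean network in terms of the poset of its strongly connected components and their loop numbers. Their lower bound is sharp and their upper bound is not. We show that, for every poset and all loop numbers, one explicit network has the most periodic points, the most limit cycles, and the most limit cycles of length dividing $m$, for all $m$ at once. It also has a cycle of every length that occurs in any network with the same data. Its number of cycles of length exactly $m$ is always optimal up to a factor depending only on $m$. It is optimal without this factor in several cases, including all prime powers $m$.
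\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

How much of the long-term behavior of a network can be read from a coarse description of its wiring? Conjunctive Boolean networks are a natural class in which to ask this, since the wiring determines them completely. Such a network is a map $f:\ff_2^n\to\ff_2^n$ in which $f_v$ is the product of the variables $x_w$ over all edges $w\to v$ of a directed graph, the \emph{dependency graph}. Exchanging $0$ and $1$ turns it into a disjunctive network, so all our results hold for those as well.

Write $C(f)_m$ for the number of limit cycles of length $m$ and $\cc(f)=\sum_m C(f)_m\cc_m$ for the cycle structure. Let $F_f(m)$ be the number of fixed points of $f^m$. Let $G_1,\dots,G_t$ be the strongly connected components that contain at least one edge. The \emph{loop number} $l_i$ is the greatest common divisor of the cycle lengths in $G_i$. The poset $\PP$ on $[t]=\{1,\dots,t\}$ has $i\preceq j$ if there is a walk from $G_i$ to $G_j$. These data do not determine the cycle structure.

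\begin{example}\label{ex:run}
The networks
\begin{align*}
f&=(x_2,\,x_1,\,x_4,\,x_3,\,x_6,\,x_1x_3x_5,\,x_3x_8,\,x_1x_7),\\
\hat f&=(x_2,\,x_1,\,x_4,\,x_3,\,x_6,\,x_1x_3x_5,\,x_8,\,x_1x_3x_7)
\end{align*}
both have four components of loop number $2$, ordered by $1,2\prec 3,4$. We will see that $\cc(f)=7\cc_1+20\cc_2$ and $\cc(\hat f)=7\cc_1+21\cc_2$.
\end{example}

The closest earlier results are the following; see \cite{Gad} for a survey.
\begin{itemize}
\item Jarrah, Laubenbacher and Veliz-Cuba \cite{JLV} computed $\cc(f)$ for strongly connected graphs. When every vertex lies on a cycle, they gave lower and upper bounds for $\cc(f)$ that depend only on $\PP$ and the $l_i$. They proved the lower bound sharp. They showed that their upper bound is not, and that no polynomial with constant coefficients in the cycle structures of the components gives a sharp one. The bounds were extended to semilattice networks in \cite{VL}.
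\item Gao, Chen and Ba\c{s}ar \cite{GCB} identified the limit cycles of a strongly connected network with binary necklaces. In \cite{CGB} they reduced an arbitrary network to one whose components are directed cycles, and determined the limit cycle reached from a given state.
\item Aracena, Bridoux, G\'omez and Salinas \cite{ABGS} described the behavior of each component along a limit cycle. They proved that it is NP-complete to decide whether $C(f)_m>0$ when $m$ is part of the input.
\end{itemize}
To our knowledge, the upper bound of \cite{JLV} has remained the best one in terms of $\PP$ and the $l_i$. We replace it by a bound that is attained.

\begin{definition}\label{def:U}
Let $U(m)$ be the number of tuples $(X_1,\dots,X_t)$ of subsets of $\zz$ such that
\[
X_i+\gcd(l_i,m)=X_i \ \text{ for all } i,\qquad X_i\subseteq X_j \ \text{ whenever } i\preceq j .
\]
\end{definition}

In Section \ref{sec:periodic} we construct the \emph{aligned network} $\hat f$. It has the same components $G_i$ and the same poset as $f$, and $F_{\hat f}(m)=U(m)$ for all $m$. In particular
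\[
C(\hat f)_m=\frac1m\sum_{d\mid m}\mu(m/d)\,U(d).
\]
Here and below $\mu$ is the M\"obius function, $\varphi$ is Euler's function, and $\omega(m)$ is the number of distinct primes dividing $m$.

\begin{theorem}\label{main}
Let $f$ be any conjunctive Boolean network and let $m\ge1$.
\begin{enumerate}
\item For every divisor $d$ of $m$,
\[
F_f(m)-F_f(d)\le U(m)-U(d).
\]
Moreover $F_f(1)=U(1)$, and so $F_f(m)\le U(m)$.
\item The number of limit cycles of $f$ of length dividing $m$ is at most
\[
\frac1m\sum_{d\mid m}\varphi(m/d)\,U(d).
\]
For $m=\lcm(l_1,\dots,l_t)$ this bounds the total number of limit cycles, with equality if and only if $\cc(f)=\cc(\hat f)$.
\item $C(f)_m\le 2^{m\omega(m)}\,C(\hat f)_m$. In particular, every cycle length of $f$ is a cycle length of $\hat f$.
\item $C(f)_m\le C(\hat f)_m$ in each of the following cases:
\begin{enumerate}
\item $m$ is a prime power;
\item $m=2^ap$ with $p$ an odd prime;
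\item for every odd prime $p\mid m$, the undirected Hasse diagram of $\PP$ induces a forest on $\{i: p\mid l_i\}$;
\item each $l_i$ is divisible by $m$ or coprime to $m$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The bounds in (1), (2) and (4) are attained by $\hat f$, so they are best possible for every poset and every choice of loop numbers. By (4), the full inequality $\cc(f)\le\cc(\hat f)$ holds componentwise if, for instance, all loop numbers are equal, or all are powers of one prime. We conjecture that it always holds, but we have not proved this. Section \ref{sec:color} describes a coloring inequality that it would imply.

The main outside ingredient is Ruozzi's variant of the four functions theorem \cite{Ruo}, which he used to compare a graph cover with a disjoint union of copies of its base. Components with different loop numbers do not form a cover of anything. We therefore apply his theorem to one prime factor at a time, and keep track of periods at each step.

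%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodic Points and the Dependency Graph}\label{sec:periodic}

Choose a vertex $r_i$ in each $G_i$. The lengths of the closed walks at $r_i$ have greatest common divisor $l_i$. For $i\prec j$, let $S_{ij}$ be the set of lengths of walks from $r_i$ to $r_j$. The following description is close to those in \cite{CGB,ABGS}; we prove it in the form that we need.

\begin{proposition}\label{prop:periodic}
The periodic points of $f$ are in bijection with the tuples $(x_1,\dots,x_t)$ of functions $x_i:\zz\to\{0,1\}$ such that $x_i$ is $l_i$-periodic and
\begin{equation}\label{eq:constraints}
x_i(\tau)\le x_j(\tau+s)\qquad(i\prec j,\ s\in S_{ij},\ \tau\in\zz).
\end{equation}
Under this bijection $f$ acts as the shift $x_i(\tau)\mapsto x_i(\tau+1)$.
\end{proposition}

\begin{proof}
Extend the orbit of a periodic point to all times $\tau\in\zz$. Put $z_v(\tau)=1$ if coordinate $v$ is $0$ at time $\tau$, and $z_v(\tau)=0$ otherwise. With $\max\emptyset=0$, we have
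\begin{equation}\label{eq:rec}
z_v(\tau)=\max_{w\to v}z_w(\tau-1).
\end{equation}
So $z_w(\tau)\le z_v(\tau+s)$ whenever there is a walk of length $s$ from $w$ to $v$. Put $x_i=z_{r_i}$; then \eqref{eq:constraints} holds. A closed walk of length $s$ at $r_i$ gives $x_i(\tau)\le x_i(\tau+s)$ for all $\tau$. Since $x_i$ is periodic, equality holds, and hence $x_i$ is $l_i$-periodic.

We claim that
\begin{equation}\label{eq:recover}
z_v(\tau)=\max\{x_i(\tau-s): \text{there is a walk of length $s$ from $r_i$ to $v$}\}.
\end{equation}
The inequality $\ge$ is clear. Suppose $z_v(\tau)=1$. Following \eqref{eq:rec} backwards until a vertex repeats, we find a vertex $w$ in some $G_i$ and a walk of length $s'$ from $w$ to $v$ with $z_w(\tau-s')=1$. Take walks from $r_i$ to $w$ and back, of lengths $b$ and $c$. Since $l_i\mid b+c$,
\[
x_i(\tau-s'-b)=x_i(\tau-s'+c)\ge z_w(\tau-s')=1 .
\]
This proves \eqref{eq:recover}, so the tuple determines the point.

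Conversely, given a tuple, define $z$ by \eqref{eq:recover}. It is periodic, and $z_{r_i}=x_i$ by \eqref{eq:constraints} and the periodicity of $x_i$. A walk of length zero in \eqref{eq:recover} can be replaced by a closed walk of positive length, so $z$ satisfies \eqref{eq:rec}.
\end{proof}

Write $i\lessdot j$ if $j$ covers $i$ in $\PP$. Given integers $s=(s_{ij})_{i\lessdot j}$, called \emph{phases}, define a network $f_s$ as follows. Take the disjoint union of the $G_i$. For each $i\lessdot j$, add one edge from $r_i$ to a vertex of $G_j$ whose walks to $r_j$ have length congruent to $s_{ij}-1$ modulo $l_j$.

The network $f_s$ has poset $\PP$. Every walk between two of the vertices $r_i$ splits into closed walks and steps from $r_i$ to $r_j$, with $i\lessdot j$, of length congruent to $s_{ij}$ modulo $l_j$. So for $f_s$ the system \eqref{eq:constraints} is equivalent to
\begin{equation}\label{eq:phases}
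x_i(\tau)\le x_j(\tau+s_{ij})\qquad(i\lessdot j,\ \tau\in\zz).
\end{equation}

\begin{definition}
The \emph{aligned network} $\hat f$ is the network $f_s$ with all $s_{ij}=0$.
\end{definition}

Taking $X_i=x_i^{-1}(1)$ shows that $F_{\hat f}(m)=U(m)$. For constant functions $x_i$ the phases are irrelevant, so $F_f(1)=U(1)$ for every $f$.

If we pick $s_{ij}\in S_{ij}$ for all $i\lessdot j$, then \eqref{eq:constraints} implies \eqref{eq:phases}. The periodic points of $f$ therefore embed, with their periods, in those of $f_s$. So \emph{it suffices to prove the inequalities of Theorem \ref{main} for the networks $f_s$.}

\vspace{.2cm}\noindent{\bf\emph{Example}} \ref{ex:run} (Cont.).
Take $r_1,\dots,r_4=1,3,5,7$. Then $\hat f$ is aligned, while $f$ has $s_{24}=1$ and all other phases $0$. For $\hat f$, the inequalities \eqref{eq:phases} on the eight unknowns $x_i(0),x_i(1)$ form two alternating $4$-cycles, with $7^2=49$ solutions. For $f$ they form one alternating $8$-cycle, with $47$ solutions. Both networks have $7$ fixed points, which gives the stated cycle structures.

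%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Straightening the Phases}

Fix $m$, phases $s$, and divisors $g_1,\dots,g_t$ of $m$. Unless we say otherwise, $g_i=\gcd(l_i,m)$. We will pass from $f_s$ to $\hat f$ through a family of systems indexed by the divisors of $m$.

\subsection{Digits and fibers}
A \emph{place} is a prime power $\pi=p^e>1$ dividing $m$. The \emph{digit} $\delta_\pi(a)\in\{0,\dots,p-1\}$ of an integer $a$ is the coefficient of $p^{e-1}$ in the base $p$ expansion of $a\bmod p^e$. A residue modulo $g$ is the same thing as a choice of one digit at each place dividing $g$. Put
\[
V=\{(i,a): i\in[t],\ a\in\zz/g_i\}.
\]
We call the vertices with a given $i$ a \emph{component}.

If $\pi\mid g_i$, component $i$ is partitioned into \emph{$\pi$-fibers}. Each consists of $p$ vertices that differ only in the digit at $\pi$. Let $W_\pi$ be the union of the components with $\pi\nmid g_i$. A function $x:V\to\{0,1\}$ \emph{varies at $\pi$} if it is nonconstant on some $\pi$-fiber.

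Let $x^\pi$ be obtained from $x$ by \emph{sorting at $\pi$}: in each $\pi$-fiber the ones are moved to the lowest digits, and $W_\pi$ is left alone. A set is \emph{$\pi$-closed} if it is a union of $\pi$-fibers and vertices of $W_\pi$. Sorting also makes sense for functions on such a set.

For $k\mid m$ define a directed graph $D_k$ on $V$. For each $i\lessdot j$, with $h=\gcd(g_i,g_j)$, there is an arc $(i,a)\to(j,a')$ if and only if
\begin{equation}\label{eq:arcs}
\begin{aligned}
&a'\equiv a+s_{ij}\pmod{\gcd(h,k)},\quad\text{and}\\
&\delta_\pi(a')=\delta_\pi(a)\quad\text{for all places }\pi\mid h\text{ with }\pi\nmid k .
\end{aligned}
\end{equation}
A \emph{solution} of $D_k$ is a function $x:V\to\{0,1\}$ with $x(u)\le x(v)$ for all arcs $u\to v$. The solutions of $D_m$ are the $g_i$-periodic tuples satisfying \eqref{eq:phases}, that is, the fixed points of $f_s^m$. In the same way, the solutions of $D_1$ are the fixed points of $\hat f^m$.

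For a prime $q\mid m$, let $\rho_q$ be the largest power of $q$ dividing $m$. Let $T_q:V\to V$ add $1$, modulo $q$, to the digit at $\rho_q$, and fix $W_{\rho_q}$ pointwise. This is translation by an element of order $q$ in $\zz/m$, and it is an automorphism of every $D_k$. Thus a solution of $D_m$ or $D_1$ has period dividing $m/q$ if and only if it is fixed by $T_q$, that is, does not vary at $\rho_q$.

Call $x$ \emph{primitive} if it varies at $\rho_q$ for every prime $q\mid m$. Then $D_m$ has $m\,C(f_s)_m$ primitive solutions, and $D_1$ has $m\,C(\hat f)_m$.

\begin{lemma}\label{lem:structure}
Let $\pi$ be a place that is a power of $p$, and suppose $p\pi\nmid k$. Put $k'=k/p$ if $\pi\mid k$, and $k'=k$ otherwise.
\begin{enumerate}
\item The arcs with an end in $W_\pi$ are the same in $D_k$ and $D_{k'}$, and they do not depend on the digit at $\pi$ of the other end.
\item The arcs of $D_k$ from one $\pi$-fiber to another, if there are any, form a perfect matching. In $D_{k'}$ the same pairs of fibers are joined, by the matching that preserves the digit at $\pi$.
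\end{enumerate}
\end{lemma}

\begin{proof}
If $\pi\nmid h$, condition \eqref{eq:arcs} is the same for $k$ and $k'$ and does not involve $\delta_\pi$. If $\pi\mid h$ and $\pi\nmid k$, it involves $\delta_\pi$ only through the equation $\delta_\pi(a')=\delta_\pi(a)$.

Suppose that $\pi$ divides both $h$ and $k$. The congruence modulo $\gcd(h,k')$ does not involve $\delta_\pi$. Given that it holds, the congruence modulo $\gcd(h,k)$ says that $\delta_\pi(a')-\delta_\pi(a)$ has a prescribed value modulo $p$. This value is determined by $s_{ij}$ and the lower digits of $a$. In $D_{k'}$ it is replaced by $0$.
\end{proof}

We will use three consequences of the lemma.
\begin{itemize}
\item If $x$ is a solution of $D_k$, then $x^\pi$ is a solution of $D_{k'}$, because the number of ones cannot decrease along a matching.
\item $D_k$ and $D_{k'}$ have the same solutions that do not vary at $\pi$.
\item $D_{k'}$ consists of $W_\pi$ and $p$ \emph{sheets}, one for each value of $\delta_\pi$, with no arcs between different sheets. Every permutation of the values of $\delta_\pi$ is an automorphism of $D_{k'}$.
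\end{itemize}

\subsection{Ruozzi's inequality}
For $y^1,\dots,y^p\in\{0,1\}^N$, let $z^r(y^1,\dots,y^p)$ be the vector whose entry in each coordinate is the $r$-th largest of the $p$ entries in that coordinate.

\begin{theorem}[{\cite[Theorem 3.8]{Ruo}}]\label{thm:ruozzi}
Let $\psi_1,\dots,\psi_p:\{0,1\}^N\to\mathbb{R}_{\ge0}$, and let $\gamma:\{0,1\}^{pN}\to\mathbb{R}_{\ge0}$ satisfy $\gamma(x)\gamma(y)\le \gamma(x\wedge y)\gamma(x\vee y)$ for all $x,y$. If
\[
\gamma(y^1,\dots,y^p)\le\prod_{r=1}^p\psi_r\bigl(z^r(y^1,\dots,y^p)\bigr)
\]
for all $y^1,\dots,y^p$, then $\sum_x \gamma(x)\le\prod_{r=1}^p\sum_y\psi_r(y)$.
\end{theorem}

For $R\subseteq V$ and $\xi:R\to\{0,1\}$, let $N_k(\xi)$ be the number of solutions of $D_k$ that extend $\xi$. A \emph{tie} between two $\pi$-fibers is the requirement that $x$ agree on them digit by digit.

\begin{lemma}\label{lem:rooted}
Let $\pi,k,k'$ be as in Lemma \ref{lem:structure}, and let $\xi$ be defined on a $\pi$-closed set $R$. Then
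\[
N_k(\xi)\le N_{k'}(\xi^\pi).
\]
This remains true if both sides count only the solutions that satisfy a given set of ties between $\pi$-fibers.
\end{lemma}

\begin{proof}
By summing over the values on $W_\pi\setminus R$, we may assume that $W_\pi\subseteq R$. Let $N$ be the number of $\pi$-fibers outside $R$. Write an extension of $\xi$ as $(y^1,\dots,y^p)$, where $y^r\in\{0,1\}^N$ lists its values at digit $r-1$.

Let $\gamma$ be the indicator function of the extensions that solve $D_k$ and satisfy the ties. These are closed under $\wedge$ and $\vee$, so $\gamma$ satisfies the first hypothesis of Theorem \ref{thm:ruozzi}. Let $\psi_r(y)=1$ if $y$, placed on sheet $r-1$ and combined with $\xi^\pi$, satisfies all arcs of $D_{k'}$ and all ties within the union of that sheet and $W_\pi$. Let $\psi_r(y)=0$ otherwise. The right side of the lemma equals $\prod_r\sum_y\psi_r(y)$.

Sorting sends solutions of $D_k$ to solutions of $D_{k'}$ and preserves ties. This gives the second hypothesis of Theorem \ref{thm:ruozzi}, and the lemma follows.
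\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Sharp Upper Bound}

Taking $R=\emptyset$ in Lemma \ref{lem:rooted}, and removing the prime factors of $m$ one at a time, already gives $F_f(m)\le U(m)$. For part (1) of Theorem \ref{main} we must also exclude the points of smaller period. The next lemma does this.

\begin{lemma}\label{lem:vary}
Let $p$ be a prime dividing $k$, and let $\rho$ be a place with $\rho\nmid k$. Then $D_k$ has at most as many solutions that vary at $\rho$ as $D_{k/p}$ has.
\end{lemma}

\begin{proof}
Let $\pi$ be the largest power of $p$ dividing $k$, and let $\rho$ be a power of the prime $q$; we allow $q=p$. We compare the solutions that extend a fixed $y:W_\pi\to\{0,1\}$, which we may assume satisfies the arcs inside $W_\pi$. If $y$ varies at $\rho$, Lemma \ref{lem:rooted} applies directly. So assume that it does not.

The components with both $\pi\mid g_i$ and $\rho\mid g_i$ are partitioned into blocks $B_1,B_2,\dots$, each consisting of the vertices that differ only in the digits at $\pi$ and $\rho$. View a block as a $p\times q$ array whose rows are $\rho$-fibers and whose columns are $\pi$-fibers. An extension of $y$ varies at $\rho$ if and only if some block has a nonconstant row.

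Fix $b$. For a $0$--$1$ array $\eta$ and $\kappa\in\{k,k/p\}$, let $n_\kappa(\eta)$ count the solutions of $D_\kappa$ that extend $y$, have constant rows on $B_1,\dots,B_{b-1}$, and equal $\eta$ on $B_b$. We claim that
\begin{equation}\label{eq:three}
n_k(\eta)\le n_k(\eta^\rho)\le n_{k/p}\bigl((\eta^\rho)^\pi\bigr)=n_{k/p}(\eta).
\end{equation}

For the first inequality, fix values with constant rows on $B_1,\dots,B_{b-1}$. Apply Lemma \ref{lem:rooted} at the place $\rho$, where $k'=k$, with $R=W_\pi\cup B_1\cup\dots\cup B_b$. Sorting at $\rho$ changes only $\eta$. Now sum over the fixed values.

For the second, apply Lemma \ref{lem:rooted} at the place $\pi$ with $R=W_\pi\cup B_b$. Having constant rows on an earlier block is a set of ties between its columns.

For the equality, note that once $y$ is fixed, the $p$ sheets of $D_{k/p}$ are independent and identical. Hence $n_{k/p}(\eta)=\prod_r w(\eta_r)$, where $\eta_r$ is row $r$ and $w$ counts the completions of one sheet. A permutation of the values of $\delta_\rho$ is an automorphism of $D_{k/p}$. It preserves each sheet, the function $y$, and the condition on the earlier blocks. So $w(\eta_r)$ depends only on the number of ones in $\eta_r$. The rows of $\eta^\rho$ are nested, so sorting its columns only reorders its rows. Thus $(\eta^\rho)^\pi$ and $\eta$ have the same multiset of row sums, which proves \eqref{eq:three}.

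Summing \eqref{eq:three} over all $\eta$ with a nonconstant row, and then over $b$ and $y$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (1) and (2)]
By telescoping, it is enough to prove (1) when $d=m/q$ with $q$ prime. We must show that $D_m$ has at most as many solutions varying at $\rho_q$ as $D_1$ has.

By Lemma \ref{lem:rooted}, $D_m$ has at most as many solutions as $D_{m/q}$. The two graphs have the same solutions that do not vary at $\rho_q$. So the number of solutions varying at $\rho_q$ does not decrease from $D_m$ to $D_{m/q}$. No divisor of $m/q$ is divisible by $\rho_q$, so repeated use of Lemma \ref{lem:vary} takes us from $D_{m/q}$ to $D_1$. This proves (1).

By Burnside's lemma, the number of limit cycles of length dividing $m$ is $\frac1m\sum_{d\mid m}\varphi(m/d)F_f(d)$. All coefficients are positive. So the bound in (2) follows from (1), and equality holds exactly when $F_f(d)=U(d)$ for all $d\mid m$. By Proposition \ref{prop:periodic} every period divides $\lcm(l_1,\dots,l_t)$, and M\"obius inversion gives the last assertion.
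\end{proof}

\subsection{Some examples}
The upper bound of \cite{JLV} counts the \emph{admissible} cycles of the disjoint union of the $G_i$. In these, a component that is identically $0$ forces $0$ on all later components, and one that is identically $1$ forces $1$ on all earlier components. In Example \ref{ex:run} that bound is $C(f)_2\le44$, whereas the true maximum is $21$.

If all $l_i$ equal $l$ and $\PP$ has $\alpha$ antichains (counting the empty one), then $U(m)=\alpha^{\gcd(l,m)}$. For a chain of $t$ components we get at most $(t+1)^l$ periodic points, while the admissible cycles contain at least $(2^l-2)^t$ points. For fixed $l\ge2$, a bound exponential in $t$ is thus replaced by a polynomial one.

For two components $1\prec2$, put $g_i=\gcd(l_i,m)$ and $h=\gcd(g_1,g_2)$. Treating each residue class modulo $h$ separately gives
\[
U(m)=\bigl(2^{g_1/h}+2^{g_2/h}-1\bigr)^h .
\]
For $(l_1,l_2)=(4,6)$ this yields $\cc(\hat f)=3\cc_1+3\cc_2+2\cc_3+4\cc_4+11\cc_6+2\cc_{12}$. This is the cycle structure used in \cite{JLV} to rule out a sharp polynomial bound.

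%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cycles of a Given Length}

\subsection{A bound for every length}
Sorting at one place can destroy variation at another. We show that this is avoided if the primes are taken in a suitable order.

\begin{proof}[Proof of Theorem \ref{main}, part (3)]
For a primitive $x$ and a prime $q\mid m$, let $\iota(q)$ be the least $i$ such that $x$ varies at $\rho_q$ on component $i$. It suffices to prove the inequality for the primitive solutions with a given function $\iota$.

Replace $g_i$ by
\[
\gcd\Bigl(g_i,\ m\Big/\prod_{q:\ \iota(q)>i}q\Bigr).
\]
Now $\rho_q\nmid g_i$ for $i<\iota(q)$. Let $R$ be the union of the components $\iota(q)$, so that $|R|\le m\,\omega(m)$. Call $\xi:R\to\{0,1\}$ \emph{good} if, for each $q$, it varies at $\rho_q$ on component $\iota(q)$. With the new $g_i$, the two numbers to be compared are $\sum N_m(\xi)$ and $\sum N_1(\xi)$, both taken over good $\xi$. So it is enough to find, for each good $\xi$, a good $\xi'$ with $N_m(\xi)\le N_1(\xi')$.

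We pass from $k=m$ to $k=1$ by Lemma \ref{lem:rooted}. First we divide $k$ once by each prime $p\mid m$, which sorts $\xi$ at $\rho_p$. Then we remove the remaining factors in any order.

Suppose that a good $\xi$ is sorted at $\rho_p$. Afterwards, component $\iota(p)$ has strictly more ones with $\delta_{\rho_p}=0$ than with $\delta_{\rho_p}=p-1$. Sorting at any other place preserves these two numbers, so the condition for $p$ holds from then on. It therefore remains to prove the following.

\smallskip
\emph{Claim. If $\xi$ is good and $Q$ is a nonempty set of primes dividing $m$, then there is $p\in Q$ such that, for every $q\in Q\setminus\{p\}$, the function $\xi^{\rho_p}$ varies at $\rho_q$ on component $\iota(q)$.}
\smallskip

Suppose not. For each $p\in Q$ choose a $q\ne p$ in $Q$ for which this fails, and write $p\to q$. Sorting at $\rho_p$ has changed component $\iota(q)$, so $\rho_p\mid g_{\iota(q)}$, and hence $\iota(p)\le\iota(q)$. Following the arrows, we reach a cycle $p_1\to\dots\to p_c\to p_1$ with $c\ge2$. All the $\iota(p_j)$ are then the same component. Let $u$ be the restriction of $\xi$ to it.

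Let $E_p$ be the operator that averages over $\rho_p$-fibers. These operators commute. Sorting preserves fiber sums, so $p\to q$ implies $E_pu=E_pE_qu$. Going around the cycle, we obtain
\[
E_{p_1}u=E_{p_1}E_{p_2}\cdots E_{p_c}u=E_{p_2}u .
\]
The values of this function lie in $\frac1{p_1}\zz\cap\frac1{p_2}\zz=\zz$. Hence $u$ is constant on every $\rho_{p_1}$-fiber, which contradicts the goodness of $\xi$.
\end{proof}

\subsection{Removing the factor}
At the prime $2$, Ruozzi's inequality can be replaced by an injection. Switching on connected components of a double cover is a familiar device; see, for example, \cite{Zhao}. What we add is that it can be made to preserve periods.

\begin{lemma}\label{lem:two}
If $k$ is even, then $D_k$ has at most as many primitive solutions as $D_{k/2}$.
\end{lemma}

\begin{proof}
Let $\pi$ be the largest power of $2$ dividing $k$. Fix $z$, and let $A$ and $A'$ be the sets of solutions $x$ of $D_k$ and of $D_{k/2}$, respectively, with $x^\pi=z$. Assume that $A\neq\emptyset$. Then $z\in A'$.

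Let $\Gamma$ be the graph whose vertices are the $\pi$-fibers on which $z$ is nonconstant, two fibers being adjacent if arcs join them. Each such fiber contains exactly one $1$, so a matching between two of them forces matched values to be equal. Whether the remaining arcs are satisfied depends only on $z$. Hence $A$ and $A'$ are cosets in $\ff_2^V$ of the same subspace, the span of the indicator vectors of the connected components of $\Gamma$.

Let $Q$ be the set of primes $q\mid m$ with $\rho_q\ne\pi$ and $T_qz=z$. For $q\in Q$, the map $T_q$ commutes with sorting at $\pi$, so it preserves $A$ and $A'$. We claim that some $x_0\in A$ is fixed by all these $T_q$.

Start with any $x\in A$, and suppose first that $2\in Q$. Then $\rho_2\nmid k$, so arcs between vertices outside $W_{\rho_2}$ preserve the digit at $\rho_2$. A connected component of $\Gamma$ that $T_2$ maps to itself must therefore contain a fiber in $W_{\rho_2}$. The solutions $x$ and $T_2x$ agree on this fiber, and hence on the whole connected component. For each pair of connected components exchanged by $T_2$, replace $x$ by $T_2x$ on one of the two. The result lies in $A$ and is fixed by $T_2$.

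Next, whether or not $2\in Q$, let $x_0$ be the sum in $\ff_2^V$ of the images of $x$ under the group generated by the $T_q$ with $q\in Q$ odd. This group has odd order, so $x_0$ lies in the coset $A$. Since the $T_q$ commute, $x_0$ is fixed by every $T_q$ with $q\in Q$. This proves the claim.

The map $x\mapsto x+x_0+z$ is a bijection $A\to A'$ that commutes with $T_q$ for $q\in Q$. If $q\notin Q$ and $\rho_q\ne\pi$, then $T_q$ fixes no element of $A\cup A'$. If $\rho_q=\pi$, whether $x$ varies at $\rho_q$ depends only on $z$. So the bijection preserves primitivity. Summing over $z$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (4)]
(a) If $m$ is a power of $p$, apply part (1) with $d=m/p$.

(b) We may assume $a\ge1$. Lemma \ref{lem:two} takes us from $D_m$ to $D_p$. By Lemma \ref{lem:vary}, $D_p$ has at most as many solutions varying at $2^a$ as $D_1$ has. Those among them that do not vary at $p$ are the same for both graphs. Subtracting these leaves the primitive solutions.

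(c) Replacing $x_i(\tau)$ by $x_i(\tau+c_i)$ preserves periods and changes $s_{ij}$ to $s_{ij}+c_i-c_j$. For each odd prime $p\mid m$, we can choose the $c_i$ modulo $\rho_p$ so that the new phases vanish modulo $\rho_p$ on the edges of the given forest. The Chinese remainder theorem combines these choices. Then $D_{m'}=D_1$, where $m'$ is the odd part of $m$, and Lemma \ref{lem:two} takes us from $D_m$ to $D_{m'}$.

(d) Let $m>1$. Fix the constant values $y$ of the $x_i$ with $\gcd(l_i,m)=1$. For $d\mid m$, let $F_y(d)$ be the number of fixed points of $f_s^d$ that extend $y$, and put $\alpha=F_y(1)$. The corresponding number for $\hat f$ is $\alpha^d$. Put $\Delta(d)=\alpha^d-F_y(d)$. By M\"obius inversion, it suffices to show that
\begin{equation}\label{eq:mob}
\sum_{d\mid m}\mu(m/d)\,\Delta(d)\ge0 .
\end{equation}

Let $p\mid d$ be prime. Apply Lemma \ref{lem:rooted} with $d$ in place of $m$, with $k=d$, and with $\pi$ the largest power of $p$ dividing $d$. The set $W_\pi$ is the domain of $y$, and each sheet has $F_y(d/p)$ completions. So $F_y(d)\le F_y(d/p)^p$. By induction $\Delta(d)\ge0$, and
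\[
\Delta(d)\ge(\alpha^{d/p})^p-F_y(d/p)^p\ge\alpha^{d-d/p}\,\Delta(d/p).
\]
If $\alpha\le1$, then $\alpha\le F_y(d)\le\alpha^d=\alpha$, so $\Delta$ vanishes. If $\alpha\ge2$, then $\Delta(m)\ge2^{m/2}\Delta(d)$ for every proper divisor $d$ of $m$. The sum in \eqref{eq:mob} has only $2^{\omega(m)-1}\le2^{m/2}$ terms with $\mu(m/d)=-1$, so \eqref{eq:mob} holds.
\end{proof}

\subsection{The remaining lengths}\label{sec:color}
The smallest $m$ for which we do not know that $C(f)_m\le C(\hat f)_m$ always holds is $15$. When $m$ has many prime factors, the question contains a problem about graph coloring.

\begin{proposition}\label{prop:color}
Let $H$ be a bipartite graph with sides $A,B$ and no isolated vertices. For $\sigma:E(H)\to\zz/3$, let $K(\sigma)$ be the number of maps $c:A\cup B\to\zz/3$ with $c(b)\ne c(a)+\sigma(ab)$ for all edges $ab$, where $a\in A$ and $b\in B$. There are a network $f$, an integer $m$ and a constant $\lambda>0$ such that
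\[
C(f)_m=\lambda K(\sigma),\qquad C(\hat f)_m=\lambda K(0).
\]
\end{proposition}

\begin{proof}
Give the elements of $A\cup B$ loop number $3$. Add new elements $a^-\lessdot a$ for $a\in A$, $b\lessdot b^+$ for $b\in B$, and $a\lessdot e\lessdot b$ for each edge $e=ab$. Give the new elements loop numbers $3q$, with a different prime $q>3$ for each, and put $m=3\prod q$. Let $f=f_s$, where $s_{eb}=\sigma(e)$ and all other phases are $0$.

Fix the sets $X_a,X_b\subseteq\zz/3$ on which $x_a,x_b$ equal $1$. The set belonging to a new element is then confined between the preimages of two sets $Y,Y'\subseteq\zz/3$. If $Y\subseteq Y'$, it has $2^{qj}-2^j$ values that vary at $q$, where $j=|Y'\setminus Y|$.

So a solution of period $m$ has $0<|X_a|<|X_b|<3$ on every edge. This means that $X_a=\{c(a)\}$ and $X_b=\zz/3\setminus\{c(b)\}$ for some map $c$. The containment $X_a+\sigma(ab)\subseteq X_b$ says that $c(b)\ne c(a)+\sigma(ab)$. Every $j$ equals $1$, and variation at $3$ is automatic. Hence $m\,C(f)_m=K(\sigma)\prod(2^q-2)$. The case $\sigma=0$ gives the formula for $\hat f$.
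\end{proof}

Thus $\cc(f)\le\cc(\hat f)$ for all $f$ would imply $K(\sigma)\le K(0)$ for all bipartite graphs. For complete bipartite graphs this inequality is proved in \cite{KMS}. In general it is a case of Watanabe's coefficientwise conjecture on independent sets in covers of bipartite graphs \cite{W11}; see also his recent preprint \cite{W26}. Nothing in this paper depends on those works. We do not know how to deduce $\cc(f)\le\cc(\hat f)$ from a coefficientwise inequality, because the period of a solution is not determined by the number of ones in each fiber.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}

Beyond the poset and the loop numbers, the cycle structure of a conjunctive network depends only on the lengths of the walks between its components. The lower bound of \cite{JLV} is attained when comparable components are joined by all possible edges. We have shown that the opposite extreme is reached when each covering pair is joined by a single edge and all these edges are in phase. For networks in which every vertex lies on a cycle, the two results together give the exact minimum and maximum number of limit cycles for each poset and each choice of loop numbers. The upper bound needs no such hypothesis.

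The aligned network also has the largest set of cycle lengths. Its number of cycles of length $m$ is optimal up to a factor that does not grow with the network. We have removed this factor only in the cases of Theorem \ref{main}(4), and removing it for every $m$ remains open.

\begin{thebibliography}{99}

\bibitem{ABGS} J. Aracena, F. Bridoux, L. G\'omez and L. Salinas, \emph{Complexity of limit cycles with block-sequential update schedules in conjunctive networks}, arXiv:2203.11361.

\bibitem{CGB} X. Chen, Z. Gao and T. Ba\c{s}ar, \emph{Asymptotic behavior of conjunctive Boolean networks over weakly connected digraphs}, arXiv:1708.01975.

\bibitem{Gad} M. Gadouleau, \emph{Dynamical properties of disjunctive Boolean networks}, AUTOMATA 2021, OASIcs 90, 1:1--1:15; arXiv:2104.04403.

\bibitem{GCB} Z. Gao, X. Chen and T. Ba\c{s}ar, \emph{Stability structures of conjunctive Boolean networks}, arXiv:1603.04415.

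\bibitem{JLV} A. S. Jarrah, R. Laubenbacher and A. Veliz-Cuba, \emph{The dynamics of conjunctive and disjunctive Boolean networks}, arXiv:0805.0275.

\bibitem{KMS} H. Kaul, J. A. Mudrock and G. Sharma, \emph{Shameful inequalities for list and DP coloring of graphs}, arXiv:2412.16790.

\bibitem{Ruo} N. Ruozzi, \emph{The Bethe partition function of log-supermodular graphical models}, arXiv:1202.6035.

\bibitem{VL} A. Veliz-Cuba and R. Laubenbacher, \emph{The dynamics of semilattice networks}, arXiv:1010.0359.

\bibitem{W11} Y. Watanabe, \emph{A conjecture on independent sets and graph covers}, arXiv:1109.2445.

\bibitem{W26} Y. Watanabe, \emph{Coefficientwise extremality and rigidity for independent sets in bipartite graph covers}, arXiv:2610.14892.

\bibitem{Zhao} Y. Zhao, \emph{The number of independent sets in a regular graph}, Combin. Probab. Comput. 19 (2010), 315--320.

\end{thebibliography}

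\end{document}
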